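# Sharp and uniform-in-time fluctuation theorems for the Schrödinger equation with a rapidly fluctuating magnetic potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** Flandoli, Fukuizumi, Grotto and Luongo proved a central limit theorem for the Schrödinger equation with an Ornstein–Uhlenbeck magnetic potential of correlation time $\tau\to0$. It holds for $L^2$ data, on bounded time intervals, in the weak topology of $H^{-3}$. We give a necessary and sufficient condition for the theorem to hold in the norm of $H^r$. The optimal loss is half a derivative, so for $L^2$ data the sharp space is $H^{-1/2}$. For $H^{1/2}$ data we prove the theorem in $L^2$, uniformly on $0\le t<\infty$. We also couple the equation to its effective SPDE with error $o(\sqrt\tau)$ for all time. For finitely many modes and $H^3$ data, the error on bounded intervals is $O(\tau\log(1/\tau))$, which is optimal up to the logarithm.

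## 1. Setting and results

### The model

Let $d\ge2$ and $I\subset\mathbb N$. Let $\sigma_k$, $k\in I$, be real divergence-free vector fields on $\mathbb R^d$, not all zero, with
$$\Sigma:=\sum_k\|\sigma_k\|_{H^m}^2<\infty,\qquad \kappa:=m-d/2>2 .$$
The hypothesis of [1] is the case $\kappa>5$.

For $0<\tau\le1$, let $a=(a^k)$ be independent stationary solutions of
$$da^k=-\tau^{-1}a^k\,dt+\sqrt{2/\tau}\,dW^k.$$
Put $A_t=\sum_k a^k_t\sigma_k$, $V=\sum_k|\sigma_k|^2$, and
$$H(A)=(-i\nabla-A)^2,\qquad \bar H=-\Delta+V,\qquad \bar U(t)=e^{-it\bar H}.$$
For $\psi_0\in L^2$ we study
$$i\partial_t\psi^\tau=H(A_t)\psi^\tau,\quad \psi^\tau_0=\psi_0,\qquad \bar\psi_t=\bar U(t)\psi_0,\qquad \xi^\tau=\frac{\psi^\tau-\bar\psi}{\sqrt\tau}.$$

Expand $-i(H(A_t)-\bar H)=\sum_\alpha h_\alpha(a_t)G_\alpha$, where the pairs $(h_\alpha,G_\alpha)$ are
$$\Big(\frac{a^k}{\sqrt2},\ \sqrt8\,\sigma_k\cdot\nabla\Big),\qquad \Big(\frac{(a^k)^2-1}{\sqrt2},\ -i\sqrt2\,|\sigma_k|^2\Big),\qquad \big(a^ja^k,\ -2i\,\sigma_j\cdot\sigma_k\big)\quad(j<k).$$
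The $G_\alpha$ are skew-symmetric. The $h_\alpha$ are orthogonal Hermite polynomials of degree $n_\alpha\in\{1,2\}$, with $\mathbb Eh_\alpha^2=n_\alpha/2$.

Let $\beta^\alpha$ be independent standard Brownian motions. The Gaussian limit and the effective SPDE of [1] are
$$\xi_t=\sum_\alpha\int_0^t\bar U(t-s)G_\alpha\bar\psi_s\,d\beta^\alpha_s,$$
$$d\Psi^\tau=-i\bar H\Psi^\tau dt+\sqrt\tau\sum_\alpha G_\alpha\Psi^\tau\circ d\beta^\alpha,\qquad \Psi_0^\tau=\psi_0 .$$
We put $\Xi^\tau=(\Psi^\tau-\bar\psi)/\sqrt\tau$.

### Previous results

To my knowledge, the best results for this model are those of [1]. They assume $\kappa>5$, $\psi_0\in L^2$ and $T<\infty$.

- *Averaging* (Theorem 2.12). $\psi^\tau\to\bar\psi$ in probability, uniformly on $[0,T]$, weakly in $L^2$ and in weighted negative Sobolev norms. No rate is given.
- *Fluctuations* (Theorem 2.14). $\xi^\tau\to\xi$ in law, essentially in the space of weakly continuous paths $[0,T]\to H^{-3}$. No rate is given.
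- *Effective model* (Theorem 2.15). With rates on $[0,T]$, $\Psi^\tau\to\bar\psi$ in $H^r$ for $-2\le r<0$, and $\Xi^\tau\to\xi$ in $H^r$ for $-3\le r<-5/3$.

The relation $\psi^\tau-\Psi^\tau=o(\sqrt\tau)$ appears in [1] as a heuristic. For other classes of slow–fast systems, see [2] on parabolic fluctuations, [3] on strong diffusion approximation in finite dimensions, and [4] on uniform-in-time approximation.

### New results

Throughout, $2\le p<\infty$. We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and the real inner product of $L^2(\mathbb R^d)$, and $\|\cdot\|_p$ for the norm of $L^p(\Omega)$. For a family $f=(f_\alpha)$, let $|f|_r^2=\sum_\alpha\|f_\alpha\|_{H^r}^2$ and $|f|=|f|_0$. For $0<T\le\infty$, set
$$\|u\|_{p,r,T}=\Big(\mathbb E\sup_{0\le t<T}\|u_t\|_{H^r}^p\Big)^{1/p},\qquad \mathcal E_r(\psi_0;T)=\int_0^T|G\bar\psi_t|_r^2\,dt .$$

Let $X^\alpha_t=\tau^{-1/2}\int_0^th_\alpha(a_s)\,ds$. A choice, for each $\tau$, of a joint law of $a$ and $\beta$ is an *admissible coupling* if every $X^\alpha-\beta^\alpha$ tends to $0$ locally uniformly, in probability. Such couplings exist (§5.1). Convergence under them implies convergence in law.

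**Theorem 1 (sharp central limit theorem).** Let $T<\infty$, $|r|<\kappa$ and $\psi_0\in L^2$.

(a) If $\mathcal E_r(\psi_0;T)<\infty$, then $\|\xi^\tau\|_{p,r,T}\le C\mathcal E_r(\psi_0;T)^{1/2}$ for small $\tau$. Under every admissible coupling,
$$\|\xi^\tau-\xi\|_{p,r,T}\to0 .$$

(b) If $\mathcal E_r(\psi_0;T)=\infty$, then $\xi_T\notin H^r$ almost surely, and $\|\xi^\tau_T\|_{H^r}\to\infty$ in probability.

(c) Let $0\le s<\kappa$. Then $\mathcal E_{s-1/2}(\psi_0;T)\le C\|\psi_0\|_{H^s}^2$. If $r>s-\frac12$, then $\mathcal E_r(\cdot\,;T)=\infty$ on a dense $G_\delta$ subset of $H^s$.

Thus, for $L^2$ data, the central limit theorem holds with all moments in the norm of $C([0,T];H^{-1/2})$, and the exponent $-1/2$ cannot be raised.

**Theorem 2 (infinite time horizon).**

(a) Let $\psi_0\in H^{1/2}$. For all $t$ and $\tau$,
$$\mathbb E\|\xi^\tau_t\|^2\le\mathbb E\|\xi_t\|^2\le C\|\psi_0\|_{H^{1/2}}^2 .$$
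Under every admissible coupling, $\|\xi^\tau-\xi\|_{p,0,\infty}\to0$.

(b) For every $\psi_0\in L^2$, $\|\psi^\tau-\bar\psi\|_{p,0,\infty}\to0$. For $0\le s\le\frac12$ and small $\tau$,
$$c\,\tau^s\le\sup_{\|\psi_0\|_{H^s}\le1}\|\psi^\tau-\bar\psi\|_{p,0,\infty}\le C\tau^s .$$

**Theorem 3 (the effective model, for all time).** Let $\kappa>5$ and $\psi_0\in H^{1/2}$. Then $\|\Xi^\tau-\xi\|_{p,0,\infty}\to0$. Under every admissible coupling,
$$\|\psi^\tau-\Psi^\tau\|_{p,0,\infty}=o(\sqrt\tau).$$

**Theorem 4 (rates).** Let $\kappa>5$, $I$ be finite, $\psi_0\in H^3$ and $T<\infty$. There are couplings such that, for small $\tau$,
$$\|\xi^\tau-\xi\|_{p,0,T}\le C\sqrt\tau\log\frac1\tau,\qquad \|\psi^\tau-\Psi^\tau\|_{p,0,T}\le C\tau\log\frac1\tau .$$
If $G\psi_0\ne0$, then under every coupling these quantities are at least $c\sqrt\tau$ and $c\tau$, respectively, for small $\tau$.

Theorem 4 covers the magnetic trap of [1, Example 2.2]. Theorems 1–3 allow infinitely many modes.

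The main new tool is a maximal inequality for the forced random equation (§3). It loses no derivatives, and its constant is independent of the time horizon and of the Hamiltonian. It reduces the estimates to smoothing bounds for the deterministic flow $\bar U$ (§4).

## 2. The propagator

Let $\Lambda=(1-\Delta)^{1/2}$, and let $P_n$ be the Fourier projection onto $\{|\eta|\le n\}$.

Let $L$ be multiplication by $b\in H^m$, or let $L=b\cdot\nabla$ with $b\in H^m$ real and divergence-free. We use the Kato–Ponce type bound (compare the commutator lemma of [1])
$$\|\Lambda^rL\Lambda^{-r}-L\|_{L^2\to L^2}\le C\|b\|_{H^m},\qquad |r|<\kappa. \tag{2.1}$$
For $r\ge0$, it follows from Young's convolution inequality and the estimates
$$\Big|\frac{\langle\eta\rangle^r}{\langle\eta'\rangle^r}-1\Big|\langle\eta'\rangle\le C\langle\eta-\eta'\rangle^{r\vee1},\qquad \int\langle\eta\rangle^{r\vee1}|\hat b|\,d\eta\le C\|b\|_{H^m}.$$
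For $r<0$, take adjoints. In particular, for $|r|<\kappa$, $\bar U$ is a strongly continuous group on $H^r$, and $\sum_\alpha\|G_\alpha\|^2_{H^{r+1}\to H^r}<\infty$.

**Lemma 5.** The operators $H(A_t)$ generate a unitary propagator $U(t,s)$, which is strongly continuous on $H^r$ for $|r|<\kappa$. Let $T<\infty$ and
$$\Gamma=\exp\Big(C_r\int_0^T(1+\|A_t\|_{H^m}^2)\,dt\Big).$$
Then $\|U(t,s)\|_{H^r\to H^r}\le\Gamma$ on $[0,T]^2$. For $f\in L^1(0,T;H^r)$,
$$\sup_{t\le T}\Big\|\int_0^tU(t,s)f_s\,ds\Big\|_{H^r}\le\Gamma\,\sup_{t\le T}\Big\|\int_0^tU(t,s)\Lambda^rf_s\,ds\Big\|. \tag{2.2}$$
Moreover, $\|\Gamma\|_p\le C$ for $\tau\le\tau_0(p,r)$.

*Proof.* Let $U_n$ be the unitary propagator of the bounded operators $H_n=P_nH(A_t)P_n$. By (2.1),
$$\|\Lambda^rH_n\Lambda^{-r}-H_n\|\le C(1+\|A_t\|^2_{H^m}).$$
Duhamel's formula and Gronwall's lemma give both pathwise bounds for $U_n$.

For small $\epsilon>0$,
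$$\|H_n-H(A_t)\|_{H^{2+\epsilon}\to L^2}\le Cn^{-\epsilon}(1+\|A_t\|_{H^m}^2). \tag{2.3}$$
Hence $U_n(t,s)\phi$ is uniformly Cauchy in $L^2$ for Schwartz $\phi$. By interpolation and density, $U_n$ converges strongly on each $H^r$, $|r|<\kappa$. The limit $U$ solves the equation and inherits the bounds. Any weak $L^2$ solution equals $U(t,0)\psi_0$, as one sees by testing against $U(\cdot,t)\phi$ with $\phi\in H^2$.

Finally, $A$ is a centred Gaussian vector in $L^2(0,T;H^m)$. Its covariance eigenvalues $\nu_j$ have sum $T\Sigma$ and are at most $2\tau\Sigma$. Therefore, if $8\lambda\tau\Sigma\le1$,
$$\mathbb E\exp\Big(\lambda\int_0^T\|A_t\|_{H^m}^2dt\Big)=\prod_j(1-2\lambda\nu_j)^{-1/2}\le e^{2\lambda T\Sigma}. \tag{2.4}$$
This bounds the moments of $\Gamma$. ∎

For deterministic $f=(f_\alpha(t))$ with $\int_0^T|f|_r^2\,dt<\infty$, define
$$\zeta^\tau_t[f]=\sum_\alpha\int_0^tU(t,s)f_\alpha(s)\,dX_s^\alpha,\qquad \zeta^0_t[f]=\sum_\alpha\int_0^t\bar U(t-s)f_\alpha(s)\,d\beta^\alpha_s .$$
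The first series converges by orthogonality of the $h_\alpha$. Differentiating $U(t,s)\bar\psi_s$ in $s$ gives
$$\xi^\tau=\zeta^\tau[G\bar\psi],\qquad\text{while}\qquad \xi=\zeta^0[G\bar\psi]. \tag{2.5}$$
This holds first for $\psi_0\in H^2$. By density it holds in $H^{-1}$ for all $\psi_0\in L^2$.

## 3. A maximal inequality independent of the Hamiltonian

**Proposition 6.** For all $\tau$, all $t<\infty$ and all $T\le\infty$,
$$\mathbb E\|\zeta^\tau_t[f]\|^2\le\int_0^t|f|^2ds,\qquad \|\zeta^\tau[f]\|_{p,0,T}\le C_p\Big(\int_0^T|f|^2ds\Big)^{1/2}.$$
The constant $C_p$ depends only on $p$.

For $U\equiv1$, these are estimates of Kipnis–Varadhan type [5]. The proof combines a Feynman–Kac representation in the spirit of Pillet [6] with the forward–backward decomposition of Lyons and Zheng [7].

*Proof.* By density and monotone convergence, we may assume that $T<\infty$ and that $f$ has finitely many nonzero components, each smooth in $t$. We may also assume $p>2$.

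In Steps 1–4, $I$ is finite and the Hamiltonian is $\mathsf H(a_t)$. Here $\mathsf H$ is any smooth, compactly supported map from $\mathbb R^I$ to the bounded self-adjoint operators. In these steps, $\nabla$ and $\partial_k$ act on $x\in\mathbb R^I$.

**Step 1: a corrector.** Write
$$\mathsf f(t,x)=\sum_\alpha h_\alpha(x)f_\alpha(t),\qquad \delta b=\sum_k(x_kb_k-\partial_kb_k).$$
The generator of $a$ is $-\tau^{-1}\delta\nabla$, and $\delta\nabla h_\alpha=n_\alpha h_\alpha$. Thus $\mathsf f=\delta F$, where
$$F=\sum_\alpha n_\alpha^{-1}(\nabla h_\alpha)f_\alpha,\qquad \mathbb E|F(t,a_t)|^2=\tfrac12|f(t)|^2 .$$
Put $\Phi^2=\int_0^T|F(t,a_t)|^2dt$. Since $F$ is affine in $x$, equivalence of Gaussian moments and Minkowski's inequality give
$$\mathbb E\Phi^2=\tfrac12\int_0^T|f|^2dt,\qquad \|\Phi\|_p^2\le C_p\int_0^T|f|^2dt. \tag{3.1}$$

Define
$$g(t,x)=\tau^{-1/2}\,\mathbb E\Big[\int_t^TU(t,s)\mathsf f(s,a_s)\,ds\ \Big|\ a_t=x\Big].$$
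The process $a$ is affine in its starting point, so we may differentiate under the expectation. Hence $g$ is smooth in $x$, with derivatives of polynomial growth. It solves the backward Kolmogorov equation
$$\partial_tg-\tau^{-1}\delta\nabla g+i\mathsf Hg+\tau^{-1/2}\mathsf f=0,\qquad g(T,\cdot)=0.$$

From now on, all functions are evaluated at $(t,a_t)$. By Itô's formula,
$$M_t=U(0,t)\big(\zeta^\tau_t[f]+g_t\big)\quad\text{satisfies}\quad dM=\sqrt{2/\tau}\,U(0,t)\nabla g\cdot dW .$$
Set $g^*=\sup_{t\le T}\|g_t\|$ and $D^2=[M]_T=\frac2\tau\int_0^T|\nabla g|^2dt$. Both have finite moments of all orders.

**Step 2: an energy identity.** Let $b_k=(g,F_k)$, so that $(g,\mathsf f)=\delta b+(\nabla g,F)$. Since $(g,i\mathsf Hg)=0$, the Hamiltonian disappears from Itô's formula for $\|g\|^2$:
$$\|g_t\|^2+\frac2\tau\int_t^T|\nabla g|^2ds=\frac2{\sqrt\tau}\int_t^T\big(\delta b+(\nabla g,F)\big)ds-(N_T-N_t). \tag{3.2}$$
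Here $N$ is a martingale with $N_0=0$ and $[N]_T\le4(g^*D)^2$.

Take expectations at $t=0$. Since $\mathbb E\,\delta b=0$,
$$\mathbb E\|M_T\|^2=\mathbb E\|g_0\|^2+\mathbb ED^2\le\sqrt2\,\|D\|_2\|\Phi\|_2 .$$
As $\mathbb ED^2\le\mathbb E\|M_T\|^2$, we obtain
$$\mathbb E\|\zeta^\tau_T[f]\|^2=\mathbb E\|M_T\|^2\le2\,\mathbb E\Phi^2.$$
By (3.1), this is the first inequality.

**Step 3: time reversal.** In Stratonovich form,
$$b\circ da=-\tau^{-1}\delta b\,dt+\sqrt{2/\tau}\,b\cdot dW.$$
The process $\hat a_u=a_{T-u}$ has the law of $a$. It therefore solves the same equation, with a Brownian motion $\hat W$ of its own filtration. The Stratonovich integral changes sign under time reversal. Adding the forward and backward identities gives
$$\sqrt{2/\tau}\int_s^t\delta b\,du=\int_s^tb\cdot dW+\int_{T-t}^{T-s}b(T-u,\hat a_u)\cdot d\hat W_u .$$
Let $J=\sup_{s<t}\big|\tau^{-1/2}\int_s^t\delta b\,du\big|$. We have $|b|\le g^*|F|$. The Burkholder–Davis–Gundy (BDG) inequality, applied in each of the two filtrations, yields
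$$\|J\|_{p/2}\le C_p\|g^*\|_p\|\Phi\|_p .$$

**Step 4: closing the estimate.** By (3.2) and Young's inequality,
$$\|g_t\|^2+\frac1\tau\int_t^T|\nabla g|^2ds\le\Phi^2+2J-(N_T-N_t). \tag{3.3}$$
Hence $\|g_t\|^2\le\mathbb E[\Phi^2+2J\mid\mathcal F_t]$. Doob's inequality in $L^{p/2}$ gives
$$\|g^*\|_p^2\le C_p\big(\|\Phi\|_p^2+\|g^*\|_p\|\Phi\|_p\big),$$
so $\|g^*\|_p\le C_p\|\Phi\|_p$.

Next, (3.3) at $t=0$ and BDG give
$$\|D\|_p^2\le C_p\big(\|\Phi\|_p^2+\|g^*\|_p\|D\|_p\big),$$
so $\|D\|_p\le C_p\|\Phi\|_p$. Finally, $\|\zeta^\tau_t[f]\|\le\|M_t-M_0\|+2g^*$. The second inequality follows from BDG and (3.1).

**Step 5: the actual Hamiltonian.** Apply the result to
$$\mathsf H_n(x)=\chi_n(x)\,P_nH\Big(\sum_{k\le n}x_k\sigma_k\Big)P_n .$$
Here $\chi_n$ is a real smooth cutoff that equals $1$ along $((a_t^k)_{k\le n})_{t\le T}$ with probability at least $1-2^{-n}$.

By (2.3) and $\Sigma<\infty$,
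$$\int_0^T\|\mathsf H_n(a_t)-H(A_t)\|_{H^{2+\epsilon}\to L^2}\,dt\to0$$
in probability, and hence almost surely along a subsequence. By Duhamel's formula and Lemma 5, the corresponding propagators converge to $U$ on vectors in $H^{2+\epsilon}$, uniformly on $[0,T]^2$. By unitarity they converge strongly on $L^2$. Fatou's lemma completes the proof. ∎

## 4. Smoothing for the averaged flow

**Proposition 7.**

(a) For $0\le s<\kappa$ and $T<\infty$, $\ \mathcal E_{s-1/2}(\phi;T)\le C_T\|\phi\|_{H^s}^2$.

(b) $\mathcal E_0(\phi;\infty)\le C\|\phi\|_{H^{1/2}}^2$.

*Proof.* Let $v=\sqrt V$. For $z\notin\mathbb R$, let $R_0(z)=(-\Delta-z)^{-1}$ and $R(z)=(\bar H-z)^{-1}$.

We have $V\in L^1\cap L^\infty$. Write $x=(x_j,x')$. Sobolev embedding in $x'$ gives $\int\sup_{x'}V\,dx_j\le C\Sigma$. The directional smoothing estimates of Kenig, Ponce and Vega [8] then give
$$\int_{\mathbb R}\|v\,\partial_je^{it\Delta}\phi\|^2dt\le C\|\phi\|_{H^{1/2}}^2,\qquad \sup_z\|v\,\partial_jR_0(z)v\|\le C. \tag{4.1}$$

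We recall the argument. Take the Fourier transform in $x'$. Substitute $\lambda=\eta_j^2$ on each half-line and use Plancherel's theorem in $t$. This gives
$$\sup_{x_j}\|\partial_je^{it\Delta}\phi\|_{L^2_{t,x'}}\le C\|\phi\|_{H^{1/2}}.$$
The kernel of $\partial_j(-\partial_j^2+|\eta'|^2-z)^{-1}$ has modulus at most $1/2$. Hence $\partial_jR_0(z)$ maps $L^1_{x_j}L^2_{x'}$ to $L^\infty_{x_j}L^2_{x'}$ with norm at most $1/2$. Both bounds in (4.1) follow.

**(a)** Put $r=s-\frac12$. By (2.1),
$$|Gu|_r\le C\|v\nabla\Lambda^ru\|+C\|u\|_{H^r}.$$
Insert
$$\bar U(t)\phi=e^{it\Delta}\phi-i\int_0^te^{i(t-t')\Delta}V\bar U(t')\phi\,dt'.$$
Since $V$ is a bounded multiplier on $H^s$, the claim follows from (4.1) and Minkowski's inequality.

**(b)** We first prove
$$\sup_{z\notin\mathbb R}\|vR(z)v\|<\infty. \tag{4.2}$$
Let $K(z)=vR_0(z)v$. Whenever $1+K$ is invertible, $vRv=1-(1+K)^{-1}$.

*Away from zero.* For $d\ge2$ and $0\le V\in L^{(d+1)/2}$, Frank and Sabin [9, Theorems 12 and 13] prove the following:

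- $\|K(z)\|\le C|z|^{-1/(d+1)}$;
- $vR(z)v$ extends norm-continuously to $(0,\infty)$ from each half-plane.

Since $\bar H\ge0$, these give (4.2) on $\{|z|\ge z_0\}$ for every $z_0>0$.

*Near zero.* It suffices to show that $\operatorname{Re}K(z)\ge-\frac12$ for small $z$. Write $z=\rho^2\omega$ with $|\omega|=1$. The part of the multiplier $(|\eta|^2-z)^{-1}$ on $\{|\eta|>2\rho\}$ has nonnegative real part. The remaining part has kernel $\rho^{d-2}k_\omega(\rho(x-y))$, where
$$k_\omega(x)=\int_0^2\frac{u^{d-1}\mathcal J(u|x|)}{u^2-\omega}\,du,\qquad \mathcal J(\lambda)=(2\pi)^{-d}\int_{S^{d-1}}e^{i\lambda\theta_1}d\theta .$$

The integral $\int_0^2u\,(u^2-\omega)^{-1}du$ is bounded uniformly in $\omega$, and its real part is $\frac12\log|4-\omega|>0$. Also $|u^2-\omega|\ge|u-1|$. Consequently, if $|\varphi(1)|\le\ell$ and $|\varphi(u)-u\varphi(1)|\le\ell|u-1|^{1/2}$ on $[0,2]$, then
$$\Big|\int_0^2\frac{\varphi(u)}{u^2-\omega}\,du\Big|\le C\ell .$$

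We apply this twice.

- For $\varphi=u^{d-1}\mathcal J(u|x|)$ we may take $\ell=C$. Indeed, $|\mathcal J|+|\mathcal J'|\le C\langle\lambda\rangle^{-1/2}$, so $\mathcal J(u|x|)$ is $\frac12$-Hölder on $[\frac12,2]$ uniformly in $x$.
- For $\varphi=u^{d-1}(\mathcal J(u|x|)-\mathcal J(0))$ we may take $\ell=C|x|$.

Thus, uniformly in $\omega$,
$$|k_\omega(x)|\le C,\qquad |k_\omega(x)-k_\omega(0)|\le C\min(1,|x|).$$

If $d\ge3$, the low-frequency part of $K(z)$ has Hilbert–Schmidt norm at most $C\rho^{d-2}\|V\|_{L^1}$, which tends to zero.

If $d=2$, it is the sum of the rank-one operator with kernel $k_\omega(0)v(x)v(y)$ and a remainder. The rank-one operator has nonnegative real part. The squared Hilbert–Schmidt norm of the remainder is at most
$$C\iint V(x)V(y)\min(1,\rho|x-y|)^2\,dx\,dy\to0 .$$
This proves (4.2).

By Kato's smoothness theorem [10], (4.2) implies $\int_{\mathbb R}\|v\bar U(t)\phi\|^2dt\le C\|\phi\|^2$. Now use the identity
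$$v\partial_jR(z)\phi=v\partial_jR_0(z)\phi-\big(v\partial_jR_0(z)v\big)\,vR(z)\phi,\qquad z=\lambda+i\epsilon .$$
Take $L^2$ norms in $\lambda$, apply Plancherel's theorem and (4.1), and let $\epsilon\downarrow0$. This gives
$$\int_0^\infty\|v\nabla\bar U(t)\phi\|^2dt\le C\|\phi\|_{H^{1/2}}^2.$$
Since $|Gu|^2\le8\|v\nabla u\|^2+2\|Vu\|^2$, part (b) follows. ∎

## 5. Proofs of Theorems 1 and 2

### 5.1 Admissible couplings exist

Itô's formula gives
$$dX^\alpha=\frac{\sqrt2}{n_\alpha}\nabla h_\alpha(a)\cdot dW-\frac{\sqrt\tau}{n_\alpha}\,d\big(h_\alpha(a)\big). \tag{5.1}$$
By stationarity, $\big\|\sup_{t\le T}|h_\alpha(a_t)|\big\|_q\le C_q(1+T/\tau)^{1/q}$ for every $q<\infty$. So the integral of the last term tends to zero locally uniformly, in every $L^p$.

By the ergodic theorem, the brackets of the martingale parts converge to
$$\frac{2t}{n_\alpha n_{\alpha'}}\,\mathbb E[\nabla h_\alpha\cdot\nabla h_{\alpha'}]=t\,\mathbf 1_{\alpha=\alpha'}.$$
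The martingale central limit theorem gives $X\Rightarrow\beta$ in the countable product of copies of $C([0,\infty))$. Couple $X$ and $\beta$ so that their distance tends to zero in probability. Then sample $a$ from its conditional law given $X$.

### 5.2 Upper bounds

The displayed inequality in Theorem 2(a) follows from (2.5), Propositions 6 and 7(b), and Itô's isometry. The same results give
$$\|\psi^\tau-\bar\psi\|_{p,0,\infty}\le C\sqrt\tau\,\|\psi_0\|_{H^{1/2}}. \tag{5.2}$$
By unitarity, it follows that
$$\|\psi^\tau-\bar\psi\|_{p,0,\infty}\le2\|(1-P_n)\psi_0\|+C\sqrt\tau\,\|P_n\psi_0\|_{H^{1/2}} .$$
Letting $\tau\to0$ and then $n\to\infty$ proves the convergence in Theorem 2(b). Taking $n=1/\tau$ proves its upper bound.

### 5.3 The central limit theorem

Assume either that $T<\infty$ and $|r|<\kappa$, or that $T=\infty$ and $r=0$. For small $\tau$,
$$\|\zeta^\tau[f]\|_{p,r,T}+\|\zeta^0[f]\|_{p,r,T}\le C\Big(\int_0^T|f|_r^2\,dt\Big)^{1/2}. \tag{5.3}$$
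For $\zeta^0$, factor out $\bar U(t)$ and use BDG. For $\zeta^\tau$, use Proposition 6, combined with Lemma 5 and Hölder's inequality if $r\ne0$.

We claim that, under an admissible coupling,
$$\|\zeta^\tau[f]-\zeta^0[f]\|_{p,r,T}\to0 \tag{5.4}$$
whenever the right side of (5.3) is finite. By (2.5) and Proposition 7(b), this completes the proofs of Theorems 1(a) and 2(a).

By (5.3), linearity and density, it suffices to treat $f$ with a single nonzero component
$$f_\alpha(t)=\mathbf 1_{[0,b]}(t)\,\bar U(t)\phi,$$
where $b<\infty$ and $\phi$ is a Schwartz function. Drop the index $\alpha$, and put $w_t=U(0,t)\bar U(t)\phi-\phi$. Then
$$\zeta^\tau_t-\zeta^0_t=U(t,0)\int_0^{t\wedge b}w\,dX+(X-\beta)_{t\wedge b}\,U(t,0)\phi+\beta_{t\wedge b}\big(U(t,0)-\bar U(t)\big)\phi .$$
By (5.2), $\sup_{t\ge0}\|w_t\|\to0$ in probability. By (5.2) and admissibility, the last two terms tend to zero in probability, uniformly in $t\ge0$.

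For the first term, note that
$$\int_0^b\|w'_t\|\,dt=\int_0^b\|(H(A_t)-\bar H)\bar U(t)\phi\|\,dt$$
is bounded in $L^1(\Omega)$. For any $C^1$ function $y$, integration by parts gives
$$\sup_{t\le b}\Big\|\int_0^tw\,dX\Big\|\le\sup_t\|w_t\|\int_0^b|y'|\,dt+\sup_{[0,b]}|X-y|\,\Big(2\|\phi\|+\int_0^b\|w'\|\,dt\Big).$$
Take $y$ to be a mollification of $\beta$. Let $\tau\to0$, and then remove the mollification. The first term also tends to zero in probability.

Since (5.3) holds for every $p$, uniform integrability gives (5.4) for this $f$ when $r\le0$. For $r>0$, interpolate with (5.3) at an exponent $r'\in(r,\kappa)$. This proves (5.4).

### 5.4 Necessity

By Theorem 1(a) and Proposition 7(a), $\xi_T^\tau$ converges in law in $H^{-1/2}$ to the centred Gaussian vector $\xi_T$.

Suppose that $\mathcal E_r(\psi_0;T)=\infty$, so that $r>-\frac12$. The operators $\bar U(t)$, $|t|\le T$, are uniformly bounded on $H^r$. Itô's isometry therefore gives $\mathbb E\|\xi_T\|_{H^r}^2=\infty$. By the Gaussian zero–one law and Fernique's theorem, $\|\xi_T\|_{H^r}=\infty$ almost surely.

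Closed balls of $H^r$ are closed in $H^{-1/2}$. The portmanteau theorem gives $\mathbb P(\|\xi_T^\tau\|_{H^r}\le R)\to0$ for every $R$. This proves Theorem 1(b).

### 5.5 Sharpness

Choose $k$ and a unit vector $\mathbf e$ with $\sigma_k\cdot\mathbf e\not\equiv0$. Let $\phi=e^{-|x|^2}$ and $\phi_N=e^{iN\mathbf e\cdot x}\phi$, so that $\|\phi_N\|_{H^s}\le CN^s$ for $N\ge1$. Duhamel's formula gives, uniformly in $N$,
$$\bar U(t)\phi_N=e^{iN\mathbf e\cdot x-iN^2t}\phi(x-2Nt\mathbf e)+O_{L^2}(t). \tag{5.5}$$

*Theorem 1(c).* The first assertion is Proposition 7(a). For the second, choose a real Schwartz function $\chi$ with $\int(\sigma_k\cdot\mathbf e)\phi\chi\ne0$. Pair $\sigma_k\cdot\nabla\bar U(t)\phi_N$ with $e^{iN\mathbf e\cdot x}\chi$ in the complex inner product, and integrate by parts. By (5.5), the result has modulus at least $cN$ when $t\le c/N$ and $N$ is large.

The test function has $H^{-r}$ norm $O(N^{-r})$. Hence
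$$\mathcal E_r(\phi_N;T)\ge cN^{2r+1}.$$
If $r>s-\frac12$, then $\mathcal E_r$ is unbounded on the unit ball of $H^s$. The sets $\{\mathcal E_r\le n\}$ are closed, convex and symmetric, so they have empty interior. Baire's theorem completes the proof.

*The lower bound in Theorem 2(b).* Take $N=1/\tau$ and $\psi_0=\phi_N$. Put $\mathsf A_u=A_{\tau u}$; its law does not depend on $\tau$. Writing $\psi^\tau_{\tau u}=e^{iN\mathbf e\cdot x-iNu}w_u$, we find
$$\partial_uw+2\mathbf e\cdot\nabla w=2i(\mathbf e\cdot\mathsf A_u)w-i\tau H(\mathsf A_u)w .$$
Without the last term, the solution is $w^0_u=e^{i\Theta_u}\phi(\cdot-2u\mathbf e)$, where
$$\Theta_u(x)=2\int_0^u\mathbf e\cdot\mathsf A_{u'}\big(x-2(u-u')\mathbf e\big)\,du' .$$
By unitarity, for $u\le1$,
$$\mathbb E\|w_u-w_u^0\|\le\tau\int_0^u\mathbb E\|H(\mathsf A_{u'})w^0_{u'}\|\,du'\le C\tau.$$
Together with (5.5), this gives
$$\mathbb E\|\psi^\tau_{\tau u}-\bar\psi_{\tau u}\|\ge\mathbb E\big\|(e^{i\Theta_u}-1)\phi(\cdot-2u\mathbf e)\big\|-C\tau .$$
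The expectation on the right is independent of $\tau$. It is positive for small $u>0$, because $\Theta_u/u\to2\mathbf e\cdot A_0$, which is almost surely nonzero. Dividing by $\|\phi_N\|_{H^s}\le C\tau^{-s}$ gives the lower bound.

Theorems 1 and 2 are proved. ∎

## 6. Proof of Theorem 3

We use [1, Proposition 2.8]. For $\kappa>5$ and $\psi_0\in L^2$, the Itô form of the effective SPDE has a unique adapted, weakly continuous, essentially bounded $L^2$-valued weak solution. This solution is continuous and preserves the $L^2$ norm.

**Approximation.** Let $\Psi^{\tau,n}$ be the mild solution with $G_\alpha$ replaced by the bounded skew-adjoint operators $G_\alpha^n=P_nG_\alpha P_n$. It also preserves the norm. For Schwartz $\phi$,
$$|G^n\phi-G\phi|\to0,\qquad \sum_\alpha(G^n_\alpha)^2\phi\to\sum_\alpha G_\alpha^2\phi\quad\text{in }L^2.$$
So every weak limit point of $\Psi^{\tau,n}$ in $L^2(\Omega\times(0,T);L^2)$ is a bounded solution of the weak formulation. That formulation provides a weakly continuous version, which equals $\Psi^\tau$ by uniqueness.

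The weak formulation also gives $\Psi_t^{\tau,n}\rightharpoonup\Psi^\tau_t$ in $L^2(\Omega;L^2)$ for each $t$. The norms agree, so the convergence is strong. Maximal estimates therefore pass to the limit: apply Fatou's lemma on finite sets of times, and use path continuity.

**Lemma 8.** For $\psi_0\in H^{1/2}$, $t<\infty$ and $T\le\infty$,
$$\mathbb E\|\Xi^\tau_t\|^2\le\mathcal E_0(\psi_0;t),\qquad \|\Xi^\tau\|_{p,0,T}\le C_p\,\mathcal E_0(\psi_0;T)^{1/2}.$$

*Proof.* By Proposition 7(b), density and the approximation above, it suffices to treat $\psi_0\in H^1$, $T<\infty$ and the operators $G^n$. Put
$$\tilde G_\alpha=\bar U(-t)G^n_\alpha\bar U(t),\qquad \tilde\Psi_t=\bar U(-t)\Psi^{\tau,n}_t,\qquad \mathcal E=\int_0^T|\tilde G\psi_0|^2dt .$$
Solve $y'=-\frac\tau2\sum_\alpha\tilde G_\alpha^2y$ backward from $y_T=\psi_0$. Differentiating $\|y-\psi_0\|^2$ gives
$$\|y_t-\psi_0\|^2+\tau\int_t^T|\tilde Gy|^2ds=\tau\int_t^T(\tilde G\psi_0,\tilde Gy)\,ds\le\tau\mathcal E. \tag{6.1}$$
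For the last inequality, the identity and Cauchy–Schwarz first give $\int_t^T|\tilde Gy|^2ds\le\mathcal E$.

Let $Z=\tilde\Psi-y$. Itô's formula and skew-adjointness give
$$\|Z_t\|^2=\|y_0-\psi_0\|^2+\tau\int_0^t|\tilde Gy|^2ds+2\sqrt\tau\sum_\alpha\int_0^t(Z,\tilde G_\alpha y)\,d\beta^\alpha .$$
By (6.1), $\mathbb E\|Z_T\|^2\le\tau\mathcal E$. Since $Z_T=\tilde\Psi_T-\psi_0$, this is the first claim. BDG gives
$$\|Z\|_{p,0,T}^2\le\tau\mathcal E+C_p\sqrt{\tau\mathcal E}\,\|Z\|_{p,0,T}.$$
Together with (6.1), this proves the second claim. ∎

By density and norm preservation, Lemma 8 implies
$$\|\Psi^\tau-\bar\psi\|_{p,0,\infty}\to0\qquad\text{for every }\psi_0\in L^2. \tag{6.2}$$

**Convergence at fixed times.** In $H^{-2}$ we have
$$\Xi^\tau_t-\xi_t=\frac{\sqrt\tau}2\sum_\alpha\int_0^t\bar U(t-s)G_\alpha^2\Psi^\tau_s\,ds+\sum_\alpha\int_0^t\bar U(t-s)G_\alpha(\Psi^\tau_s-\bar\psi_s)\,d\beta^\alpha_s .$$
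This tends to zero in $L^2(\Omega;H^{-2})$. By Lemma 8, $\mathbb E\|\Xi_t^\tau\|^2\le\mathbb E\|\xi_t\|^2$. Hence $\Xi^\tau_t\to\xi_t$ weakly, and then strongly, in $L^2(\Omega;L^2)$. The moment bounds extend this to $L^p(\Omega;L^2)$.

**Uniformity in time.** We may assume $p>2$. Let $\mathcal E=\mathcal E_0(\psi_0;\infty)$. Choose $0=t_0<\dots<t_n=\infty$ with
$$\int_{t_j}^{t_{j+1}}|G\bar\psi|^2dt\le\mathcal E/n.$$
Let $\mathcal U(t,t_j)$ be the linear, norm-preserving solution map of the SPDE started at $t_j$. On $[t_j,t_{j+1})$,
$$\begin{aligned}\Xi^\tau_t-\xi_t={}&\mathcal U(t,t_j)(\Xi^\tau_{t_j}-\xi_{t_j})+\big(\mathcal U(t,t_j)-\bar U(t-t_j)\big)\xi_{t_j}\\&+\tau^{-1/2}\big(\mathcal U(t,t_j)-\bar U(t-t_j)\big)\bar\psi_{t_j}-\big(\xi_t-\bar U(t-t_j)\xi_{t_j}\big).\end{aligned}$$

Consider the $p$-th moment of the supremum of each term over this interval.

- For the first term, it tends to zero by convergence at time $t_j$.
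- For the second, it tends to zero by (6.2), conditioning on $\xi_{t_j}$, and dominated convergence.
- For the third and fourth, it is at most $C_p(\mathcal E/n)^{p/2}$, by Lemma 8 and BDG respectively.

Summing over $j$ gives
$$\limsup_{\tau\to0}\|\Xi^\tau-\xi\|_{p,0,\infty}^p\le C_p\,n^{1-p/2}\mathcal E^{p/2}.$$
Letting $n\to\infty$ proves the first assertion of Theorem 3. The second follows from Theorem 2(a), since $\psi^\tau-\Psi^\tau=\sqrt\tau(\xi^\tau-\Xi^\tau)$. ∎

## 7. Proof of Theorem 4

**Step 1: reduction to the noise.** We show that, under any coupling and for small $\tau$,
$$\|\xi^\tau-\xi\|_{p,0,T}\le C\sqrt\tau+C\Big\|\sup_{t\le T}|X_t-\beta_t|\Big\|_p. \tag{7.1}$$
Put $b^\alpha_t=\bar U(-t)G_\alpha\bar\psi_t$ and $q_t^\alpha=\bar U(-t)G_\alpha(\psi^\tau_t-\bar\psi_t)$. Duhamel's formula with respect to $\bar U$ gives
$$\bar U(-t)(\xi^\tau_t-\xi_t)=\sum_\alpha\int_0^tb^\alpha\,d(X^\alpha-\beta^\alpha)+\sum_\alpha\int_0^tq^\alpha\,dX^\alpha .$$
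Since $\psi_0\in H^3$, each $b^\alpha$ is $C^1$ with values in $L^2$. Integration by parts bounds the first sum by $C\sup_{t\le T}|X_t-\beta_t|$.

Theorem 1 with $r=1$ gives $\|q^\alpha\|_{2p,0,T}\le C\sqrt\tau$. Lemma 5 with $r=3$ gives
$$\|\partial_tq_t^\alpha\|\le C\Gamma(1+\|A_t\|_{H^m}^2).$$
Insert (5.1) in the second sum. The martingale part is $O(\sqrt\tau)$ by BDG. The other part equals
$$-\frac{\sqrt\tau}{n_\alpha}\Big(q_t^\alpha h_\alpha(a_t)-\int_0^th_\alpha(a_s)\,\partial_sq^\alpha_s\,ds\Big).$$
It is also $O(\sqrt\tau)$ in $\|\cdot\|_{p,0,T}$, by the two bounds on $q^\alpha$ and the bound on $\sup|h_\alpha|$ in §5.1. This proves (7.1).

**Step 2: the effective model.** Put $Z=\Psi^\tau-\bar\psi-\sqrt\tau\,\xi$. Use first $G^n$ in place of $G$, in both $\Psi^\tau$ and $\xi$. Itô's formula gives
$$d\|Z\|^2=\tau\sum_\alpha\big(Z,G_\alpha^2(\bar\psi-\sqrt\tau\,\xi)\big)dt+\tau^2|G\xi|^2dt+2\tau\sum_\alpha(Z,G_\alpha\xi)\,d\beta^\alpha .$$
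Since $\psi_0\in H^3$, we have $\|\xi\|_{p,2,T}\le C$ uniformly in $n$. BDG and Young's inequality give $\|Z\|_{p,0,t}\le C\tau\sqrt t$ for $t\le T$. Letting $n\to\infty$ as in §6, we obtain
$$\|\Xi^\tau-\xi\|_{p,0,t}\le C\sqrt{\tau t}. \tag{7.2}$$

**Step 3: coupling the noise.** We use the following Komlós–Major–Tusnády type result of Bashtova and Shashkin [11, Theorem 1].

> Let $Y$ be a separable process in a finite-dimensional space, with $Y_0=0$. Suppose that it splits at increasing random times $0=T_0<T_1<\cdots$ into i.i.d. cycles, each consisting of a duration and an increment path. Suppose that $T_1$ and $\sup_{u\le T_1}|Y_u|$ have an exponential moment. Then there are a vector $\mu$, a symmetric matrix $\varsigma\ge0$, positive constants $c_i$, and a coupling with a standard Brownian motion $B'$, such that for $t\ge1$ and $x>0$,
> $$\mathbb P\Big(\sup_{u\le t}|Y_u-\mu u-\varsigma B'_u|\ge c_1\log t+x\Big)\le c_2e^{-c_3x}.$$

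Take $\tau=1$, and let $S_t=\int_0^th(a_s)\,ds$, where $h=(h_\alpha)$. The diffusion $(a,S)$ has noise fields $\sqrt2\,\partial_k$ and drift
$$\mathcal D=-x\cdot\nabla_x+h(x)\cdot\nabla_S.$$
The brackets $[\partial_j,[\partial_k,\mathcal D]]$ span the $S$-directions of degree two. The brackets $[\partial_k,\mathcal D]$ then supply those of degree one. By Hörmander's theorem [12], the time-one transition law has a density that is jointly continuous in the initial and final points.

Hence there are a ball $\mathcal C$, a number $\epsilon\in(0,1)$, and uniform laws $\nu,\nu'$ on balls, such that
$$\mathbb P\big((a_1,S_1)\in\cdot\mid a_0=x\big)\ge\epsilon\,\nu\otimes\nu'\qquad(x\in\mathcal C).$$

Apply Nummelin splitting [13, Chapter 5]. Whenever $a_n\in\mathcal C$, with probability $\epsilon$ draw $(a_{n+1},S_{n+1}-S_n)$ from $\nu\otimes\nu'$, and call $n+1$ a regeneration time. Otherwise use the residual transition law. Let $\rho_0<\rho_1<\cdots$ be the regeneration times. Because the minorizing law is a product,
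$$Y_u=S_{\rho_0+\lfloor u\rfloor}-S_{\rho_0}$$
has i.i.d. cycles and is independent of $\rho_0$.

The chain $(a_n)$ is a Gaussian autoregression with geometric Lyapunov function $1+|x|^2$. So $\rho_1$ has an exponential moment [13, Chapter 15]. The computation (2.4) and Cauchy–Schwarz give, for small $\lambda>0$,
$$\mathbb E\exp\Big(\lambda\int_0^{\rho_1}(1+|a_s|^2)\,ds\Big)\le\sum_n\mathbb P(\rho_1=n)^{1/2}e^{C\lambda n}<\infty .$$
Since $|h(x)|\le C(1+|x|^2)$, the quoted theorem applies to $Y$. By §5.1, $\mu=0$ and $\varsigma$ is the identity.

Sample $B'$ conditionally on $Y$ alone, so that it is independent of $\rho_0$. Let $B$ follow an independent Brownian motion until time $\rho_0$, and the increments of $B'$ afterwards. Then $B$ is a standard Brownian motion.

The error on $[0,\rho_0]$ has all moments. The variables $\int_n^{n+1}|h(a_s)|\,ds$ are identically distributed and have an exponential moment. Their maximum over $n\le t$ is therefore $O(\log(2+t))$ in $L^p$. Consequently,
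$$\Big\|\sup_{u\le t}|S_u-B_u|\Big\|_p\le C_p\log(2+t).$$
For general $\tau$, rescale time, so that $X_t=\sqrt\tau\,S_{t/\tau}$, and set $\beta_t=\sqrt\tau\,B_{t/\tau}$. Now (7.1) and (7.2) give both upper bounds.

**Step 4: lower bounds.** Suppose that $G\psi_0\ne0$, and take $t=\epsilon\tau$ with $0<\epsilon\le1$. For small $\tau$, Itô's isometry and (2.5) give
$$(\mathbb E\|\xi_t\|^2)^{1/2}\ge c\sqrt{\epsilon\tau},\qquad (\mathbb E\|\xi^\tau_t\|^2)^{1/2}\le\frac{Ct}{\sqrt\tau}=C\epsilon\sqrt\tau .$$
Fix $\epsilon$ small. Under every coupling, the triangle inequality gives $\|\xi^\tau-\xi\|_{p,0,T}\ge c'\sqrt\tau$.

By (7.2), replacing $\xi_t$ by $\Xi_t^\tau$ costs only $O(\tau)$. Hence $\|\psi^\tau-\Psi^\tau\|_{p,0,T}\ge c''\tau$. ∎
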